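\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}

\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Span}[1]{\langle#1\rangle}
\numberwithin{equation}{section}

\begin{document}

\title[The inversion problem of Fuchs]{On the inversion problem of Fuchs and the converse of Jacobi's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all systems of $g\ge2$ analytic integrands for which Jacobi's inversion problem has a meromorphic solution on $\C^g$, a question raised by Fuchs in 1880. They are always the Rosenlicht differentials of an integral projective curve of arithmetic genus $g$. No algebraicity, periodicity or growth condition is assumed, and the Kowalevski--Painlev\'e property of a single flow is enough. As a consequence we list the linear differential equations, of every order, whose solutions lead to a meromorphic inversion.
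\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $m(z)$ be a polynomial of degree six with simple roots, and consider the equations
$$\int^{z_1}\frac{dz}{\sqrt{m}}+\int^{z_2}\frac{dz}{\sqrt{m}}=u_1,\qquad
\int^{z_1}\frac{z\,dz}{\sqrt{m}}+\int^{z_2}\frac{z\,dz}{\sqrt{m}}=u_2 .$$
By the work of Jacobi, G\"opel and Rosenhain, $z_1+z_2$ and $z_1z_2$ are meromorphic functions of $(u_1,u_2)\in\C^2$. Equations of this shape can be written with any integrands. Let $f_1,\ldots,f_g$ be linearly independent holomorphic functions on a disc, and put
\begin{equation}\label{eq:fuchs}
\sum_{i=1}^g\int^{z_i}f_j(z)\,dz=u_j,\qquad j=1,\ldots,g.
\end{equation}
We assume throughout that $g\ge2$.

\begin{defn}
The problem (\ref{eq:fuchs}) is \emph{uniform} if there are meromorphic functions $s_1,\ldots,s_g$ on $\C^g$ such that $s_k(u)=e_k(z_1,\ldots,z_g)$, where $e_k$ is the $k$-th elementary symmetric function.
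\end{defn}

There is also a version with only one independent variable. Let $R$ be a connected Riemann surface, not necessarily compact, and $R^{(g)}$ its $g$-th symmetric power. Let $\omega_1,\ldots,\omega_g$ be a basis of a vector space $\Omega$ of meromorphic differentials on $R$. For $v\in\C^g\setminus\{0\}$ the equations
\begin{equation}\label{eq:flow}
\sum_{i=1}^g\omega_j(x_i)\,\frac{dx_i}{dt}=v_j,\qquad j=1,\ldots,g,
\end{equation}
define a holomorphic vector field on a dense open subset of $R^{(g)}$. These are the equations of motion of a Hamiltonian system whose variables separate on $R$.

\begin{defn}
The flow (\ref{eq:flow}) is \emph{single-valued} if, for a dense set of initial values, analytic continuation of the solution along a closed path, whenever it is possible, leads back to the same germ. The flow is \emph{entire} if, for a dense set of initial values, the solution extends to a holomorphic map $\C\to R^{(g)}$.
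\end{defn}

An entire flow is single-valued. These are the two usual forms of the Kowalevski--Painlev\'e property.

\vskip 0.3cm
{\bf Question 1} For which $f_1,\ldots,f_g$ is (\ref{eq:fuchs}) uniform? In particular, which linear differential equations with rational coefficients have such a fundamental system of solutions?
\vskip 0.3cm
{\bf Question 2} For which pairs $(R,\Omega)$ is some flow (\ref{eq:flow}) entire?
\vskip 0.3cm

Question 1 is due to Fuchs, who was looking for new transcendents beyond the abelian functions. In \cite{Fu1} he posed it for linear equations of any order and studied the second order, and in \cite{Fu2} he studied more general pairs of integrands. Poincar\'e's criticism of the first memoir was the starting point of the theory of Fuchsian functions, see \cite{Po,Gr}.

Sufficient conditions are well understood. Jacobi's theorem was extended to integrals of the third kind by Clebsch and Gordan \cite{CG}, and by Rosenlicht \cite{Ro1,Ro2} to the sections of the dualizing sheaf $\omega_X$ of any integral projective curve $X$. See \cite{BF} for explicit formulas. The results we know in the opposite direction are more limited. Besides the theorem of Briot and Bouquet \cite{BB} for one algebraic integrand and the work of Fuchs for two, they concern hyperelliptic differentials \cite{ES,Va,AF}. In particular Abenda and Fedorov \cite{AF} study the algebraic branching which occurs when only a part of the holomorphic differentials of a hyperelliptic curve is used. We are not aware of a general answer to either question for $g\ge3$.

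In this paper we answer both questions for every $g\ge 2$. Recall that $R$ has \emph{finite type} if it is a compact surface minus a finite set. The differentials are then allowed to have essential singularities at the punctures.

\begin{thm}\label{thm:flow}
Assume that for some $v\ne0$ either the flow (\ref{eq:flow}) is entire, or it is single-valued and $R$ has finite type. Then there is an integral projective curve $X$ of arithmetic genus $g$, with normalization $C$, such that $R$ is the complement of a finite set in $C$ and
$$\Omega=H^0(X,\omega_X).$$
Conversely, if $R=C$ and $\Omega=H^0(X,\omega_X)$, all the flows (\ref{eq:flow}) are entire.
\end{thm}

For an effective divisor $\m$ of degree $g+1$ on $\p^1$, let $\p^1_\m$ be the curve obtained by pinching the subscheme $\m$ to a point. It has arithmetic genus $g$, and its Rosenlicht differentials are those with poles bounded by $\m$.

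\begin{thm}\label{thm:fuchs}
The problem (\ref{eq:fuchs}) is uniform if and only if $(f_1,\ldots,f_g)$ is a branch of $(\omega_1/dz,\ldots,\omega_g/dz)$, where $\omega_1,\ldots,\omega_g$ is a basis of $H^0(X,\omega_X)$ for an integral projective curve $X$, the function $z$ is nonconstant, and either
\begin{itemize}
\item[(a)] $z$ is a rational function on $X$, or
\item[(b)] $X=\p^1_\m$ and $z$ is any meromorphic function on $\p^1\setminus\m$.
\end{itemize}
\end{thm}

In the setting of \cite{Fu1} we obtain the following list.

\begin{cor}\label{cor:ode}
Let $f_1,\ldots,f_g$ be a fundamental system of a linear differential equation of order $g$ with rational coefficients. Then (\ref{eq:fuchs}) is uniform if and only if, up to a linear change of the differentials $f_jdz$ and a M\"obius transformation of $z$, one of the following holds.
\begin{itemize}
\item[(i)] The $f_jdz$ are a basis of $H^0(X,\omega_X)$ for an integral projective curve $X$, and $z$ is the quotient map of the normalization of $X$ by a finite group which preserves $H^0(X,\omega_X)$.
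\item[(ii)] $f_jdz=t^{j-1}dt$, and $z$ is one of $e^t$, $\cos t$, $\wp(t)$, or $\wp(t)^2$ for the square lattice, or $\wp'(t)$, $\wp(t)^3$ for the hexagonal lattice.
\item[(iii)] $g$ is odd, $f_jdz=e^{(j-\frac{g+1}2)t}dt$, and $z=\wp(t)$ for a lattice containing $2\pi i$.
\end{itemize}
In particular the monodromy group has an abelian subgroup of finite index.
\end{cor}

The starting point of the proofs is that a sum map with a single-valued inverse must contract its ramification divisor. For birational secant maps this is the familiar fact that focal points lie on infinitely many secant spaces, see \cite{CMR}. In \S\ref{sec:ram} we turn it into a quadratic relation among the zeros of a differential in $\Omega$, close in spirit to the Reiss relation \cite{Gri}. On a compact surface this relation produces enough rational functions to construct $X$, see \S\ref{sec:compact}. On an arbitrary surface it bounds the number of zeros, and in \S\ref{sec:open} we deduce that $R$ and $\Omega$ are algebraic. Theorem \ref{thm:fuchs} and Corollary \ref{cor:ode} are proved in \S\ref{sec:fuchs}.

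\section{The Rosenlicht construction}\label{sec:ros}

\subsection{Singular curves}
We recall some facts from \cite{Ro1,Ro2} and \cite[Ch. IV, V]{Se}. Let $C$ be a smooth projective curve and $P$ an effective divisor on it. The finite algebra $\sO_P=\sO_C/\sO_C(-P)$ is paired with $H^0(K_C(P))$ by
$$\Span{a,\nu}=\sum_{p\in P}\Res_p(a\nu).$$
A unital subalgebra $B\subset\sO_P$ defines an integral projective curve $X_B$ with normalization $C$. A rational function is regular on $X_B$ along the image of $P$ exactly when it has no pole on $P$ and its class lies in $B$. If $P=0$ then $X_B=C$. Every integral projective curve arises in this way.

\begin{thm}[Rosenlicht]\label{thm:ros}
Let $X=X_B$ have arithmetic genus $g$.
\begin{itemize}
\item[(i)] $H^0(X,\omega_X)=\{\nu\in H^0(K_C(P))\mid\Span{B,\nu}=0\}$, and this space has dimension $g$.
\item[(ii)] The generalized Jacobian $J(X)$ is an algebraic group, analytically the quotient of $\C^g$ by the periods of a basis of $H^0(X,\omega_X)$ on $X_{\rm reg}$. The sum of integrals defines a birational morphism $X_{\rm reg}^{(g)}\to J(X)$.
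\end{itemize}
\end{thm}

\begin{rem}\label{rem:converse}
The ``if'' parts of Theorems \ref{thm:flow} and \ref{thm:fuchs} follow. Indeed, the solutions of (\ref{eq:flow}) are obtained by composing $t\mapsto u_0+tv$ with the rational map $J(X)\dashrightarrow C^{(g)}$, so they are entire. If $z$ is rational, then $e_k(z(x_1),\ldots,z(x_g))$ is a rational function on $J(X)$. Finally $J(\p^1_\m)=\sO_\m^*/\C^*$, and the sum map sends the divisor of a binary form of degree $g$ to the restriction of the form to $\m$. Here the sum map is an isomorphism, so any meromorphic $z$ is allowed.
\end{rem}

\subsection{Traces}
Let $f\colon C\to\p^1$ be nonconstant. The trace $\Tr\nu$ of a rational differential $\nu$ is its sum over the sheets of $f$. It is $\C(f)$-linear, and it is holomorphic at $\lambda\in\p^1$ if $\nu$ is holomorphic along $f^{-1}(\lambda)$.

\begin{lem}\label{lem:trace}
Assume that $f$ has no pole on $P$, that the poles of $\nu$ lie in $P\cup f^{-1}(\infty)$, and that $\sum_{p\in P}\Res_p(f^n\nu)=0$ for all $n\ge0$. Then $\Tr\nu$ has no finite pole.
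\end{lem}
\begin{proof}
For every polynomial $q$, the residues of $q\Tr\nu$ at the finite points add up to zero. We can prescribe arbitrary jets of $q$ at the finite poles of $\Tr\nu$, hence there are none.
\end{proof}

In particular we have Abel's theorem: if $f$ is regular at the singular points of $X$, then $\Tr\nu=0$ for every $\nu\in H^0(X,\omega_X)$.

\section{Ramification and single-valuedness}\label{sec:ram}

In this section $R$ is arbitrary, and we assume that the flow (\ref{eq:flow}) is single-valued for one $v\neq0$.

Let $R^\circ\subset R$ be the complement of the poles of $\Omega$, and put $\omega=(\omega_1,\ldots,\omega_g)$. After choosing a local coordinate we write $\omega(x)\in\C^g$ for the vector of coefficients. We identify $\Omega$ with the dual of $\C^g$, so that $\theta\in\Omega$ takes the value $\theta(x)$ on $\omega(x)$. Let
$$\kappa\colon R\to\p^{g-1},\qquad x\mapsto[\omega(x)].$$
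Let $\varphi$ denote a local primitive of $\omega$. The \emph{sum map}
$$\sigma(x_1,\ldots,x_g)=\varphi(x_1)+\ldots+\varphi(x_g)$$
is defined locally on $(R^\circ)^g$, up to a constant. The solutions of (\ref{eq:flow}) are the lifts of the lines $u_0+tv$ through $\sigma$.

\begin{lem}\label{lem:fold}
Let $\sD\subset(R^\circ)^g$ be a germ of smooth hypersurface, made of tuples of distinct points, on which $x_2,\ldots,x_g$ are coordinates. Assume that $\omega(x_1),\ldots,\omega(x_g)$ are linearly dependent along $\sD$. Then at the general point of $\sD$ the kernel of $d\sigma$ is a line tangent to $\sD$.
\end{lem}
\begin{proof}
The $\omega_j$ are independent, so $v,\omega(x_2),\ldots,\omega(x_g)$ form a basis of $\C^g$ at the general point of $\sD$. Hence $d\sigma$ has rank $g-1$ there, and $v$ is not in its image.

Suppose that the kernel is not tangent to $\sD$. Then $\sigma$ locally embeds $\sD$ as a hypersurface transverse to $v$. Choose coordinates $y_1,\ldots,y_g$ on the target such that $\sigma(\sD)=\{y_g=0\}$ and $v=\partial/\partial y_g$. Near a general point of $\sD$ we have $y_g\circ\sigma=\tau^e$, for a suitable reduced equation $\tau$ of $\sD$, and $y_1,\ldots,y_{g-1},\tau$ are coordinates on the source. Since $d\sigma$ is degenerate, $e\ge2$. All the solutions starting near this point and off $\sD$ satisfy $\tau=(\tau_0^e+t)^{1/e}$. They are multivalued, a contradiction.
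\end{proof}

A \emph{circuit} is a minimal linearly dependent family of vectors. It has a unique linear relation up to a scalar, and all the coefficients of this relation are nonzero.

\begin{prop}\label{prop:reiss}
The following hold.
\begin{itemize}
\item[(i)] The differentials in $\Omega$ have no common zero.
\item[(ii)] If $\iota$ is an isomorphism between disjoint discs in $R^\circ$ and $\kappa\circ\iota=\kappa$, then $\iota^*\omega=-\omega$.
\item[(iii)] Let $x_1,\ldots,x_r\in R^\circ$ be distinct simple zeros of $H\in\Omega$, and let $b_i=H'(x_i)\ne0$. Assume that $\omega(x_1),\ldots,\omega(x_r)$ form a circuit, with relation $\sum c_i\omega(x_i)=0$, and that they remain a circuit under all small perturbations of $H$. Then
\begin{equation}\label{eq:reiss}
\sum_{i=1}^r b_ic_i^2=0.
\end{equation}
\end{itemize}
\end{prop}
\begin{proof}
(i) If $p$ is a common zero, apply Lemma \ref{lem:fold} to $\sD=\{x_1=p\}$. The kernel is spanned by $\partial/\partial x_1$, which is not tangent to $\sD$.

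(ii) Write $\iota^*\omega=\rho\,\omega$, use coordinates on the two discs which correspond under $\iota$, and take $\sD=\{x_2=\iota(x_1)\}$. The kernel is spanned by $(\rho,-1,0,\ldots,0)$. It is tangent to $\sD$ only if $\rho=-1$.

(iii) We have $r\ge2$ by (i), and $r\le g$ because the $\omega(x_i)$ lie in the hyperplane $H=0$. When $H$ moves in the direction $\theta\in\Omega$, its zeros move with velocities
\begin{equation}\label{eq:velocity}
\dot x_i=-\theta(x_i)/b_i.
\end{equation}
Hence $H\mapsto(x_1,\ldots,x_r)$ has constant rank $r-1$. Its image is a germ of hypersurface $\sD_0$ with coordinates $x_2,\ldots,x_r$. Apply Lemma \ref{lem:fold} to the product of $\sD_0$ with $g-r$ small discs. We get that $(c_1,\ldots,c_r)$ is tangent to $\sD_0$ at the general point, and by continuity at every point. So there is $\eta\in\Omega$ with $\eta(x_i)=b_ic_i$, and $\sum b_ic_i^2=\sum c_i\eta(x_i)=0$.
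\end{proof}

The relation (\ref{eq:reiss}) cannot hold for too many circuits at once.

\begin{lem}\label{lem:linalg}
Let $w_1,\ldots,w_N$ be nonzero vectors spanning a space of dimension $r$, and let $b_1,\ldots,b_N\in\C^*$. Assume that the quadratic form $\sum b_ic_i^2$ vanishes on the relation of every circuit.
\begin{itemize}
\item[(i)] If any $r$ of the $w_i$ are independent, then the space of all relations is totally isotropic, and $N\le2r$.
\item[(ii)] In any case $N$ is bounded in terms of $r$.
\end{itemize}
\end{lem}
\begin{proof}
(i) The relations $c^{(j)}$ supported on $\{1,\ldots,r,j\}$, for $j>r$, are a basis of the space of relations. Two of them, $c^{(j)}$ and $c^{(k)}$, span the plane of relations supported on $\{1,\ldots,r,j,k\}$. The circuits in this set give $r+2\ge3$ distinct isotropic lines in the plane. So the plane is totally isotropic, and therefore so is the whole space of relations. The form is nondegenerate on $\C^N$, hence $N-r\le N/2$.

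(ii) For $r=1$ this is (i). For $r\ge2$ take a subfamily which contains a basis and is maximal among those in which any $r$ vectors are independent. It has at most $2r$ members by (i). By maximality every $w_i$ lies in one of the at most $\binom{2r}{r-1}$ hyperplanes spanned by these members. We conclude by induction on $r$.
\end{proof}

\begin{cor}\label{cor:area}
The map $\kappa$ has finite Fubini--Study area.
\end{cor}
\begin{proof}
Let $x_1,\ldots,x_N\in R^\circ$ be simple zeros of some $H\in\Omega$. After a small perturbation of $H$, the rank of each subfamily of $\omega(x_1),\ldots,\omega(x_N)$ is locally constant in $H$. By Proposition \ref{prop:reiss} and Lemma \ref{lem:linalg}, $N$ is bounded in terms of $g$. By Sard's theorem almost every $H$ has only simple zeros in $R^\circ$. By Crofton's formula the area of $\kappa$ is the average number of these zeros.
\end{proof}

\section{Inversion on compact Riemann surfaces}\label{sec:compact}

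The aim of this section is the following.

\begin{thm}\label{thm:compact}
Assume that $R=C$ is compact and that one flow (\ref{eq:flow}) is single-valued. Then $\Omega=H^0(X,\omega_X)$ for an integral projective curve $X$ with normalization $C$.
\end{thm}

Let $P$ be the least effective divisor such that $\Omega\subset H^0(\sL)$, where $\sL=K_C(P)$. By Proposition \ref{prop:reiss}(i), $\Omega$ generates $\sL$. Let $d=\deg\sL$. A general $H\in\Omega$, as a section of $\sL$, has $d$ simple zeros $x_1,\ldots,x_d$, none of them on $P$, and (\ref{eq:reiss}) holds for all the circuits among them. We dispose of two special cases first.

\begin{lem}\label{lem:special}
Theorem \ref{thm:compact} holds if $d=g-1$, or if $\kappa$ is not birational onto its image.
\end{lem}
\begin{proof}
If $d=g-1$, then $\kappa$ is an isomorphism onto a rational normal curve. So $C=\p^1$, $\deg P=g+1$ and $\Omega=H^0(K_C(P))$. We take $X=\p^1_P$.

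Assume that $\kappa$ is not birational. Three nonzero vectors cannot be pairwise opposite, so by Proposition \ref{prop:reiss}(ii) the degree of $\kappa$ is two, and its involution $\iota$ satisfies $\iota^*\omega=-\omega$. Suppose that $\deg\kappa(C)\ge g$. Then there is a circuit of zeros of $H$ with distinct images under $\kappa$. If we replace one of its points $x_i$ with $\iota(x_i)$, then $b_i$ and $c_i$ both change sign. So exactly one term of (\ref{eq:reiss}) changes sign, and the relation cannot hold for both circuits.

Therefore $\kappa(C)$ is a rational normal curve. If $s$ is a coordinate on it, we have
$$\Omega=\{p(s)\,ds/y\mid\deg p\le g-1\},\qquad y^2=m(s)\in\C(s),$$
and $\C(C)=\C(s,y)$. A finite pole of $m$ would give a common zero of $\Omega$, hence $m$ is a polynomial. The same argument in the coordinate $1/s$ gives $\deg m\le2g+2$. We take for $X$ the double cover of $\p^1$ defined by $m$, considered as a binary form of degree $2g+2$.
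\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
We may assume that $\kappa$ is birational onto its image and $d\ge g$, so that $g\ge3$. By the General Position Theorem \cite[Ch. III, \S1]{ACGH}, any $g-1$ of the vectors $\omega(x_1),\ldots,\omega(x_d)$ are a basis of the hyperplane $H=0$. By Lemma \ref{lem:linalg} their space of relations is totally isotropic, and
\begin{equation}\label{eq:degree}
d\le2g-2.
\end{equation}
Let $c$ be the relation supported on $\{1,\ldots,g\}$ with $c_1=1$. By isotropy the vector $(b_ic_i)$ annihilates every relation. Hence there is $\eta\in\Omega$ with $\eta(x_i)=b_ic_i$ for all $i\le d$. In particular $\eta$ vanishes at $x_{g+1},\ldots,x_d$, and
$$f=\eta/H$$
is a rational function of degree $g$, with polar parts $c_i/(x-x_i)$ at $x_1,\ldots,x_g$. All traces are taken with respect to $f$.

Let $H$ vary in a small open subset of $\Omega$. The differential $\eta$ is determined modulo $H$, and we choose it in a fixed hyperplane not containing $H$. Then $f$ depends holomorphically on $H$. Its derivative $f_\theta$ in a direction $\theta\in\Omega$ is a rational function with at most double poles at $x_1,\ldots,x_g$ and no other pole. Consider on $\Omega$ the symmetric bilinear form
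$$\beta(\theta,\theta')=\sum_{i=1}^g\frac{\theta(x_i)\theta'(x_i)}{b_i}.$$
A differential $\theta$ is in its kernel if and only if $(\theta(x_i)/b_i)_{i\le g}$ is a multiple of $c$. So $\ker\beta$ is the plane spanned by $H$ and $\eta$.

\begin{claim}\label{cl:traces}
For $\theta,\theta'\in\Omega$ we have $\Tr\theta'=0$ and $\Tr(f_\theta\,\theta')=\beta(\theta,\theta')\,df$.
\end{claim}
\begin{proof}[Proof of the Claim]
Let $\zeta(H)=\varphi(x_1)+\ldots+\varphi(x_g)\in\C^g=\Omega^*$. By (\ref{eq:velocity}) we have $d\zeta=-\beta$. Thus $\zeta$ has constant rank, and the image of $d\zeta$ is locally constant along the fibers of $\zeta$. Since $\beta$ is symmetric, the kernel of $d\zeta$ is the annihilator of its image, so it too is locally constant along the fibers. Hence the fiber through $H$ is locally the plane spanned by $H$ and $\eta$. Evaluating $\zeta$ at $H-\eta/\lambda$, for large $\lambda$, we get
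$$\sum_{f(x)=\lambda}\varphi(x)=\zeta(H).$$
Differentiation in $\lambda$ gives $\Tr\omega=0$. If instead we fix $\lambda$ and move $H$ in the direction $\theta$, the points of the fiber move with velocity $-f_\theta/f'$, and we get $\Tr(f_\theta\,\omega)=-d\zeta(\theta)\,df$. These identities between rational differentials hold near $\lambda=\infty$, hence everywhere.
\end{proof}

Choose $\theta_1,\ldots,\theta_{g-2}\in\Omega$ orthonormal for $\beta$, and put $h_k=f_{\theta_k}$ and $h_0=1$. These functions detect the elements of $\Omega$.

\begin{claim}\label{cl:detect}
Let $\nu\in H^0(\sL)$. If $\Tr(h_k\nu)$ has no finite pole for $k=0,\ldots,g-2$, then $\nu\in\Omega$.
\end{claim}
\begin{proof}[Proof of the Claim]
The differential $\nu$ is holomorphic at $x_1,\ldots,x_g$. So $\Tr\nu$ is holomorphic on $\p^1$, hence zero. The rational differentials of trace zero form a $\C(f)$-vector space of dimension $g-1$. By Claim \ref{cl:traces}, the differentials $H,\theta_1,\ldots,\theta_{g-2}$ belong to it and are independent over $\C(f)$. Thus
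$$\nu=a(f)H+\sum_{k=1}^{g-2}a_k(f)\theta_k,\qquad a_k(f)=\Tr(h_k\nu)/df,$$
for some rational functions $a,a_k$. By hypothesis $a_k$ is a polynomial. It is bounded at infinity, because $h_k\nu/df$ is holomorphic at $x_1,\ldots,x_g$. So the $a_k$ are constant and $a(f)H\in H^0(\sL)$.

This means that the polar divisor of $a(f)$ is at most $x_1+\ldots+x_d$. A finite pole of $a$ would then put a whole fiber of $f$, of degree $g$, inside $x_{g+1}+\ldots+x_d$, against (\ref{eq:degree}). So $a$ is a polynomial of degree at most one, and $a(f)H$ is a linear combination of $H$ and $\eta$.
\end{proof}

We are ready to construct $X$. Let
$$A=\{a\in\sO_P\mid\Span{a,\Omega}=0\},\qquad B=\{b\in\sO_P\mid bA\subset A\}.$$
Then $B$ is a unital subalgebra of $\sO_P$. By the residue theorem $1\in A$, hence $B\subset A$. So $\Omega\subset H^0(X,\omega_X)$ for $X=X_B$.

\begin{claim}\label{cl:ring}
The classes of $f,h_0,\ldots,h_{g-2}$ in $\sO_P$ belong to $B$.
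\end{claim}
\begin{proof}[Proof of the Claim]
Let $\theta\in\Omega$. The residues $c_i\theta(x_i)$ of $f\theta$ at $x_1,\ldots,x_g$ add up to zero. So there is a differential $\tau$, holomorphic away from these points, such that $\nu=f\theta-\tau$ lies in $H^0(\sL)$. By Claim \ref{cl:traces}, the differentials
$$\Tr(h_k\nu)=f\Tr(h_k\theta)-\Tr(h_k\tau)$$
have no finite pole. So $\nu\in\Omega$ by Claim \ref{cl:detect}. Since $\tau$ is holomorphic along $P$, for $a\in A$ we get $\Span{fa,\theta}=\Span{a,\nu}=0$. This proves that $f\in B$. Now $B$ is a linear subspace of $\sO_P$ which does not depend on $H$. Hence it also contains the derivatives of the class of $f$ with respect to $H$.
\end{proof}

Finally let $\nu\in H^0(X,\omega_X)\subset H^0(\sL)$. By Claim \ref{cl:ring} we have $\Span{f^nh_k,\nu}=0$ for all $n\ge0$ and all $k$. By Lemma \ref{lem:trace}, $\Tr(h_k\nu)$ has no finite pole, and Claim \ref{cl:detect} gives $\nu\in\Omega$.
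\end{proof}

\section{Inversion on arbitrary Riemann surfaces}\label{sec:open}

In this section we work under the hypotheses of Theorem \ref{thm:flow} and we reduce it to the compact case. We need the following consequence of \cite[Theorem 1.1(ii)]{NW}.

\begin{thm}[Noguchi--Winkelmann]\label{thm:nw}
Let $M$ be a projective manifold of dimension $g$. Let $D_1,\ldots,D_l$ be ample hypersurfaces in general position, all with the same Chern class. If a nonconstant holomorphic map $\C\to M$ avoids all the $D_i$, then $l\le2g$.
\end{thm}

For a smooth projective curve $C$ this applies to the divisors $p+C^{(g-1)}$ in $C^{(g)}$. So the points of a nonconstant holomorphic map $\C\to C^{(g)}$ omit at most $2g$ points of $C$.

\begin{lem}\label{lem:algebraic}
The image of $\kappa$ lies in an irreducible projective curve. If $C_0$ is its normalization, the induced map $\pi\colon R\to C_0$ omits only finitely many points.
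\end{lem}
\begin{proof}
We may assume that $R$ is not compact. We first show that $R$ is parabolic, that is, it has no Green function. This is clear if $R$ has finite type. Otherwise the points of an entire solution describe a curve in $\C\times R$ which is finite over $\C$. Some component $Y$ of its normalization maps nonconstantly to $R$. A Green function on $R$ would give a nonconstant negative subharmonic function on $Y$. Its maximum over the fibers of $Y\to\C$ is a negative subharmonic function on $\C$, hence a constant. This contradicts the maximum principle on $Y$.

Since $R$ is parabolic, there are compactly supported smooth functions $0\le\chi_n\le1$ which tend to $1$ pointwise and satisfy $\|d\chi_n\|_{L^2}\to0$, see \cite[Ch. IV]{AS}. By Corollary \ref{cor:area}, $T=\kappa_*[R]$ is a well defined positive current of bidimension $(1,1)$, and $\kappa^*\alpha$ is square integrable for every smooth $1$-form $\alpha$ on $\p^{g-1}$. Then
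$$|T(d\alpha)|=\lim_n\Big|\int_Rd\chi_n\wedge\kappa^*\alpha\Big|\le\lim_n\|d\chi_n\|_{L^2}\|\kappa^*\alpha\|_{L^2}=0,$$
so $T$ is closed. By Siu's theorem \cite{Siu}, the set where the Lelong number of $T$ is at least $1$ is analytic, of dimension at most one. This set contains $\kappa(R)$, and the first assertion follows.

If $R$ has finite type, then $\pi$ extends across the punctures by Picard's theorem, because it has finite area. The extension is surjective. If the flow is entire, we apply Theorem \ref{thm:nw} to the image of an entire solution in $C_0^{(g)}$.
\end{proof}

Thus the ratios $\omega_j/\omega_1$ are rational functions on $C_0$. By Proposition \ref{prop:reiss}(ii) we have $\omega_1^2=\pi^*q$, for a meromorphic quadratic differential $q$ on $\pi(R)$. Let $R'\to\pi(R)$ be the connected Riemann surface of $\sqrt q$, which has one or two sheets. Then $\pi$ lifts to a map $R\to R'$, and $\Omega$ is pulled back from $R'$. Again by Proposition \ref{prop:reiss}(ii) this map is generically injective, hence it is an open embedding. Its image is dense, because $R$ has no Green function.

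The flow is still single-valued on $R'$. Indeed entire solutions remain entire. If instead $R$ has finite type, then $R'\setminus R$ is finite, and a path in the $t$-plane can be moved off the discrete set of times at which a solution meets it.

It remains to exclude essential singularities of $q$. We do so by rescaling, as in Painlev\'e's $\alpha$-method. That single-valuedness passes to limits is used systematically in \cite{GR}.

\begin{lem}\label{lem:essential}
The quadratic differential $q$ is meromorphic on $C_0$.
\end{lem}
\begin{proof}
Let $s$ be a coordinate centered at a point of $C_0\setminus\pi(R)$. Let $w(s)\in\C^g\setminus\{0\}$ be a local holomorphic lift of the map $C_0\to\p^{g-1}$. Over a punctured disc we can write
$$\omega=\frac{w(s)\,ds}{\sqrt{m(s)}},$$
where $m$ is meromorphic. By Proposition \ref{prop:reiss}(i), $m$ has no poles. Suppose that it has an essential singularity at $0$. Then $m(s)=F(1/s)+O(1)$, with $F$ a transcendental entire function. By the Wiman--Valiron theorem \cite{Ha}, there are $Z_n\to\infty$ and $\nu_n\to+\infty$ such that $F(Z_n)\to\infty$ and
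$$F(Z_ne^{\xi/\nu_n})/F(Z_n)\to e^\xi$$
locally uniformly in $\xi\in\C$. Put $s_n=1/Z_n$ and $\epsilon_n=2s_n/\nu_n$. Then $m(s_n+\epsilon_n\xi)/m(s_n)\to e^{-2\xi}$. So, for large $n$, any fixed disc in the $\xi$-plane lifts to $R'$ through $s=s_n+\epsilon_n\xi$, and on it
$$\omega=\tau_n\big(e^\xi w(0)+o(1)\big)\,d\xi,\qquad\tau_n=\epsilon_n/\sqrt{m(s_n)}\to0.$$

Choose distinct points $p_2,\ldots,p_g\in R^\circ$ such that $\omega(p_2),\ldots,\omega(p_g)$ span a hyperplane containing neither $w(0)$ nor $v$. Use $\xi$ as a coordinate for $x_1$, put $x_i=p_i+\tau_n\xi_i$ for $i\ge2$, and replace $t$ with $\tau_nt$. As $n\to\infty$, the system (\ref{eq:flow}) converges locally uniformly to the regular system
$$w(0)\,e^\xi\frac{d\xi}{dt}+\sum_{i=2}^g\omega(p_i)\frac{d\xi_i}{dt}=v.$$
Its solution through the origin satisfies $e^\xi=1+at$, with $a\ne0$. Along a loop around $t=-1/a$ the coordinate $\xi$ increases by $2\pi i$. By continuous dependence, for large $n$ all the solutions of the $n$-th system starting near the origin can be continued along this loop, and none of them closes up. This contradicts single-valuedness on $R'$.
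\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flow}]
By Lemma \ref{lem:essential}, $R'$ is the complement of a finite set in a compact Riemann surface $C$, and the $\omega_j$ are meromorphic on $C$. Adding finitely many points does not affect single-valuedness, as we saw above. So Theorem \ref{thm:compact} gives $\Omega=H^0(X,\omega_X)$, and $X$ has arithmetic genus $\dim\Omega=g$. The set $C\setminus R$ is finite. This is clear if $R$ has finite type, and it follows from Theorem \ref{thm:nw} if the flow is entire. The converse is in Remark \ref{rem:converse}.
\end{proof}

\section{The problem of Fuchs}\label{sec:fuchs}

\begin{proof}[Proof of Theorem \ref{thm:fuchs}]
By Remark \ref{rem:converse} we only need to prove necessity. Assume that (\ref{eq:fuchs}) is uniform. Let $R$ be the complete Riemann surface of the vector function $(f_1,\ldots,f_g)$ in the sense of Weierstrass, including its poles and algebraic branch points. Then $z$ and the $f_j$ are meromorphic on $R$, and we put $\omega_j=f_jdz$. By analytic continuation,
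\begin{equation}\label{eq:identity}
s_k\big(\sigma(x_1,\ldots,x_g)\big)=e_k\big(z(x_1),\ldots,z(x_g)\big)
\end{equation}
holds as an identity of meromorphic functions on the universal cover of $(R^\circ)^g$.

\begin{claim}
Every flow (\ref{eq:flow}) on $R$ is entire.
\end{claim}
\begin{proof}[Proof of the Claim]
Near a general point of $R^g$ the values $z_i=z(x_i)$ are distinct, and both $(z_1,\ldots,z_g)$ and $u=\sigma$ are systems of coordinates. Differentiating (\ref{eq:identity}) we get
$$\big(f_1(x_i),\ldots,f_g(x_i)\big)=\frac{\partial u}{\partial z_i}=\Big(\frac{\partial s}{\partial u}\Big)^{-1}\frac{\partial e}{\partial z_i},\qquad
\frac{\partial e_k}{\partial z_i}=\sum_{l=0}^{k-1}(-z_i)^ls_{k-1-l}(u),$$
where $s_0=1$. So the left hand side equals $\Phi(u,z_i)$, where $\Phi(u,Z)$ is a vector of polynomials in $Z$ whose coefficients are meromorphic on $\C^g$.

Restrict to the line $u_0+tv$ through the image of our general point. Let $Y\to\C$ be the $g$-sheeted, possibly disconnected, Riemann surface defined by $\sum_k(-1)^ks_kZ^{g-k}=0$. The functions $Z$ and $\Phi$ are meromorphic on $Y$. Each component of $Y$ contains one of the germs $z_i(t)$, and these germs are nonconstant because $v$ is not in the span of any $g-1$ of the $\omega(x_i)$. By the definition of $R$, the pair $(Z,\Phi)$ defines a holomorphic map $Y\to R$. The images of the fibers of $Y\to\C$ give the required map $\C\to R^{(g)}$.
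\end{proof}

By Theorem \ref{thm:flow}, $R$ is the complement of a finite set in the normalization $C$ of a curve $X$, and $\Omega=H^0(X,\omega_X)$. Let $P$ be the polar divisor of $\Omega$ on $C$, and $C^\circ=C\setminus P$. Taking $k=1$ in (\ref{eq:identity}) and fixing general $x_2,\ldots,x_g$, we see that $z$ is meromorphic on $C^\circ$. If it is also meromorphic along $P$, we are in case (a). Assume that it is not meromorphic at $p\in P$.

Let $E$ be a general effective divisor of degree $g+1$. By Riemann--Roch on $X$ there is a function $f$, regular at the singular points of $X$, with polar divisor $E$. Let $\m$ be the fiber of $f\colon C\to\p^1$ through $p$.

We show that $\m$ is supported on $P$. Suppose that it contains $x_0\in C^\circ$. For $x$ near $x_0$, write the fiber through $x$ as $x+y_1+\ldots+y_g$. By Abel's theorem $\sigma(y_1,\ldots,y_g)=u-\varphi(x)$, with $u$ constant. Continuing (\ref{eq:identity}) along the fibers of $f$, starting from the general divisor $E$, we get
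$$e_k\big(z(y_1),\ldots,z(y_g)\big)=s_k(u-\varphi(x)).$$
The right hand side is meromorphic at $x_0$, so the $z(y_i)$ grow at most polynomially as $x\to x_0$. But the $y_i$ sweep out a punctured neighbourhood of $p$. Hence $z$ is meromorphic at $p$, a contradiction.

There are only finitely many effective divisors of degree $g+1$ supported on $P$. So the same $\m$ occurs for a Zariski dense set of divisors $E$. These are all linearly equivalent, hence $C=\p^1$. Choose a coordinate $t$ with $\infty\notin P$, and let $m$ and $n$ be polynomials with zero divisors $\m$ and $E$. Then $m/n$ is a multiple of $f-f(p)$, therefore
$$\sum_{p'\in P}\Res_{p'}\Big(\frac mn\,\theta\Big)=0\qquad\text{for all }\theta\in\Omega.$$
By density this holds for every $n$ of degree $g+1$ with no zero on $P$. Taking $n=(t-a)n_0$ and letting $a$ vary, we find that $m\theta/n_0$ has no pole on $P$. So $\Omega\subset H^0(K_{\p^1}(\m))$. Both spaces have dimension $g$, hence they are equal and we are in case (b).
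\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ode}]
The listed cases are uniform by Theorem \ref{thm:fuchs}. They do satisfy equations with rational coefficients, since the span of the $f_j$ is stable under continuation and the $f_j$ have moderate growth at their finitely many singular points.

Conversely assume that (\ref{eq:fuchs}) is uniform, and keep the notation of the previous proof. The monodromy group $\Gamma$ acts faithfully on $R$, hence on $C$. It preserves $z$ and $\Omega$, and it is transitive on the general fiber of $z$. If $\Gamma$ is finite, then $z$ is rational by Picard's theorem, and we are in case (i).

If $\Gamma$ is infinite, then $z$ is not rational, so $X=\p^1_\m$. The divisor $\m$ is preserved by $\Gamma$, hence it is supported on one or two points. The orbits of $\Gamma$ are discrete in $C^\circ$, and $z$ embeds $C^\circ/\Gamma$ in $\p^1$.

If $\m=(g+1)\infty$, then $\Omega$ is spanned by the $t^{j-1}dt$. The group $\Gamma$ is an infinite discrete group of orientation preserving motions of $\C$ whose quotient has genus zero. The classical list of these groups gives (ii).

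If $\m$ is supported on $0$ and $\infty$, let $e^t$ be the coordinate on $C^\circ=\C^*$. The quotient of $\C^*$ by the infinite discrete group $\Gamma\cap\C^*$ is an elliptic curve. So $\Gamma$ must also contain an element exchanging $0$ and $\infty$, which we may take to be $t\mapsto-t$. Then both points have multiplicity $(g+1)/2$ in $\m$, and we get (iii).
\end{proof}

\begin{rem}
Some global hypothesis is needed in Theorem \ref{thm:flow}, because the flows are single-valued on every connected open subset of $X_{\rm reg}$. It is also essential that all the variables in (\ref{eq:fuchs}) have the same integrands: the map $(z_1,z_2)\mapsto(z_1,z_2+h(z_1))$ is invertible for every entire function $h$. Finally, Corollary \ref{cor:ode} concerns functions which are meromorphic on the whole of $\C^g$. We do not decide whether an equation with infinite monodromy can give single-valued symmetric functions with a natural boundary.
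\end{rem}

\end{document}
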